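\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfi}[thm]{Definition}

\newcommand{\D}{\mathbb{D}}
\newcommand{\Dia}{\mathbf{Dia}}
\newcommand{\pt}{\star}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\underline{2}}
\newcommand{\spn}{{\mathord{\ulcorner}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bj}{\bar{\jmath}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Duals of arrows, and traces of homotopy colimits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
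  A short proof is given of Gallauer's formula for the trace of a
  homotopy colimit over a finite EI-category in a closed monoidal
  triangulated derivator. The additivity of traces is not assumed. It
  is obtained by splitting the evaluation morphism of an arrow into
  two summands. The formula then follows by induction from the trace
  of a single matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traces of cones.}

Let $X$ be a subspace of a finite-dimensional vector space $Y$, with
quotient $Z$. The endomorphisms of $Y$ which preserve $X$ form the
pushout of
\begin{equation}\label{eq:span}
  Y^{*}\otimes X\longleftarrow Z^{*}\otimes X\longrightarrow Z^{*}\otimes Y.
\end{equation}
Evaluation vanishes on the middle term, so it maps~\eqref{eq:span} to
the diagram $\one\leftarrow 0\to\one$. The latter is the direct sum of
its two legs. One leg computes the trace on $X$, the other the trace
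on $Z$, and therefore
\begin{equation}\label{eq:intro-add}
  \tr(f_{Y})=\tr(f_{X})+\tr(f_{Z}).
\end{equation}
This way of looking at~\eqref{eq:intro-add} is classical; compare
Illusie's traces for filtered complexes~\cite[V.3.7]{Ill}.

For distinguished triangles, \eqref{eq:intro-add} requires some
coherence. It was proved by May~\cite{May} for model categories, and
his proof was carried over to derivators by Groth, Ponto and
Shulman~\cite{GPS}. These proofs go through a list of compatibilities
between triangles, pushout products and duality; the pushout
of~\eqref{eq:span} is one of the objects occurring there. Other proofs
use bicategorical traces~\cite{PS} or, for stable $\infty$-categories,
topological Hochschild homology~\cite{Ram} and
$(\infty,2)$-categorical traces~\cite{CCRY}.

We will show that the argument for vector spaces works in a derivator
almost unchanged. An arrow $A=(X\to Y)$ is an object of a closed
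monoidal category, and we take its internal hom into the arrow
$\omega=(0\to\one)$, rather than into the unit. The result is
$Z^{*}\to Y^{*}$, and its evaluation morphism to $\omega$ is precisely
the coherent vanishing that the argument needs.

\subsection{Traces of homotopy colimits.}

Let $I$ be a finite EI-category, that is, a finite category all of
whose endomorphisms are invertible. Assume that the orders of its
automorphism groups are invertible in the derivator. The main theorem
of Gallauer's article~\cite{Gal} says that
\begin{equation*}
  \tr(p_{I!}f)=\sum_{(i,h)}\lambda_{(i,h)}\tr(h^{*}\circ f_{i})
\end{equation*}
for every (twisted) endomorphism $f$ of an $I$-diagram of dualizable
objects, with coefficients determined by $I$. We reprove it in the
same generality as Theorem~\ref{thm:main}.

Gallauer constructs an external hom and an external trace by means of
twisted arrow categories, and then compares this trace both with the
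local traces and with the trace of the homotopy colimit. Ponto and
Shulman~\cite{PS} found an equivalent formula independently. They use
the bicategory of profunctors of a derivator, its shadow and its base
change objects, and they reach EI-categories by combining formulas for
homotopy finite categories and for groups. None of these constructions
is needed below, and neither are coends. For a free diagram $j_{!}V$
the formula is the definition of the coefficients; it passes to
retracts because the trace is cyclic, and to all diagrams
by~\eqref{eq:intro-add}.

The ingredients of this reduction have been used before. The
decomposition of a diagram, one object of $I$ at a time, appears
in~\cite{Gal}, where it is attributed to Ayoub and serves to verify
technical hypotheses. Free diagrams are used there to identify the
coefficients, which are coweightings in the sense of
Leinster~\cite{Lei}. For colimits over finite $\infty$-categories (a
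class which excludes non-trivial finite groups), formulas were deduced
from additivity by Berman~\cite{Ber} and Ramzi~\cite[\S4]{Ram}. The
contribution of this note is the direct proof of additivity, and the
observation that these ingredients then suffice for the whole theorem.

\subsection{Outline of the paper.}

Section~\ref{sec:ntt} lists the general facts on derivators and traces
which we take for granted. In section~\ref{sec:dual} we dualize arrows
and show that their morphisms are described by a pushout as
in~\eqref{eq:span}. Additivity is proved in section~\ref{sec:add}, and
the main theorem in section~\ref{sec:formula}. The usual averaging
argument for a finite group is recalled in appendix~\ref{sec:group}.

\section{Conventions and preliminaries}\label{sec:ntt}

\subsection{}
We keep the conventions of~\cite{Gal}, and fix a closed monoidal
triangulated derivator $\D$ of type $\Dia$. The class $\Dia$ contains
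the finite posets, among them $\pt$ and $\two=\{0<1\}$, and is closed
under finite products and subcategories. Diagrams are contravariant:
for $A\in\D(I)$, a morphism $h:i\to j$ of $I$ induces a morphism of
fibers $h^{*}:A_{j}\to A_{i}$. For a functor $u$ we have adjunctions
$u_{!}\dashv u^{*}\dashv u_{*}$, and $p_{I}$ is the functor $I\to\pt$.
Recall that isomorphisms are detected on fibers, that Kan extensions
are computed pointwise, and that $\D$ is \emph{strong}: the functor
taking $M\in\D(\two\times I)$ to the arrow $M_{1}\to M_{0}$ of $\D(I)$
is full and essentially surjective.

Each $\D(I)$ is a closed symmetric monoidal category, and the functors
$u^{*}$ and the transformations between them are monoidal. The
external product $\boxtimes:\D(I)\times\D(J)\to\D(I\times J)$ commutes
with left Kan extensions in each variable. We suppress the
associativity, unit and symmetry constraints. The ring
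$R_{\D}=\Hom(\one,\one)$ acts on all morphism groups.

\subsection{}
The following facts are part of the basic theory of derivators;
see~\cite[\S\S1--4]{Gro}. We write $\spn$ for the poset
$(\two\times\two)\setminus\{(0,0)\}$.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{f:kan} If $u$ is fully faithful, then $\id\to u^{*}u_{!}$
  and $u^{*}u_{*}\to\id$ are invertible. Kan extension in one variable
  commutes with restriction in another.
\item\label{f:exact} The categories $\D(I)$ are triangulated, and
  morphisms of triangulated derivators commuting with left Kan
  extensions induce exact functors. Thus $u^{*}$, $u_{!}$,
  $C\boxtimes-$ and $C\otimes-$ are exact.
\item\label{f:push} If $Q\in\D(\spn)$ and $Q_{(1,1)}\to Q_{(1,0)}$ is
  invertible, then so is $Q_{(0,1)}\to p_{\spn!}Q$. The same holds
  with the coordinates interchanged.
\item\label{f:free} Let $j$ be an object of a finite category $I$, and
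  $V\in\D(\pt)$. With $\eta:V\to(j_{!}V)_{j}$ the unit and
  $\varepsilon:(j_{*}V)_{j}\to V$ the counit, we have
  \begin{equation*}
    (j_{!}V)_{i}=\bigoplus_{m\in I(i,j)}V,\qquad
    (j_{*}V)_{i}=\prod_{m\in I(j,i)}V,
  \end{equation*}
  the inclusions being $m^{*}\eta$ and the projections
  $\varepsilon m^{*}$.
\end{enumerate}

\subsection{}
Fix objects $S$ and $T$ of $\D(\pt)$. A \emph{twisted endomorphism} of
$A\in\D(I)$ is a morphism $f:A\boxtimes S\to A\boxtimes T$. A morphism
$w:A\to B$ \emph{intertwines} twisted endomorphisms $f$ of $A$ and $g$
of $B$ if $(w\boxtimes T)f=g(w\boxtimes S)$.

Let $u:I\to J$ be a functor. Since $u_{!}$ commutes with
$-\boxtimes S$, there is a unique twisted endomorphism $u_{!}f$ of
$u_{!}A$ such that the unit $A\to u^{*}u_{!}A$ intertwines $f$ and
$u^{*}u_{!}f$. If $w$ intertwines $f$ and $g$, then $u_{!}w$
intertwines $u_{!}f$ and $u_{!}g$. The counit $u_{!}u^{*}C\to C$
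intertwines $u_{!}u^{*}g$ and $g$, for any twisted endomorphism $g$ of
$C\in\D(J)$. Both statements are checked by composing with the unit.

\subsection{}\label{par:trace}
Let $V\in\D(\pt)$ and $V^{*}=[V,\one]$. The object $V$ is
\emph{dualizable} if $\ev:V^{*}\otimes V\to\one$ induces bijections
\begin{equation}\label{eq:dualizable}
  \Hom(U',V^{*}\otimes U)\longrightarrow\Hom(V\otimes U',U)
\end{equation}
for all $U,U'$. It suffices that some pairing $W\otimes V\to\one$ has
this property, since the case $U=\one$ then identifies $W$ with
$V^{*}$. Finite sums, retracts and tensor products of dualizable
objects are dualizable, as are invertible objects. A diagram is
\emph{fiberwise dualizable} if all its fibers are dualizable.

A twisted endomorphism $f$ of a dualizable $V$ corresponds
under~\eqref{eq:dualizable} to a morphism
$S\to V^{*}\otimes V\otimes T$. Its composite with $\ev\otimes T$ is
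the \emph{trace} $\tr(f):S\to T$. The trace is linear in $f$, and it
is cyclic (see~\cite{PS2}):
\begin{equation*}
  \tr\bigl((y\otimes T)x\bigr)=\tr\bigl(x(y\otimes S)\bigr)
\end{equation*}
for $V,W$ dualizable, $x:V\otimes S\to W\otimes T$ and $y:W\to V$. In
particular, the trace of a matrix is the sum of the traces of its
diagonal entries.

\section{The dual of an arrow}\label{sec:dual}

An object $A\in\D(\two)$ has an underlying arrow $A_{1}\to A_{0}$, and
we call $A$ \emph{constant} if this arrow is invertible.
By~\ref{f:free}, a constant $A$ is isomorphic to both $1_{!}A_{1}$ and
$0_{*}A_{0}$. Likewise $A\cong 0_{!}A_{0}$ if $A_{1}=0$, and
$A\cong 1_{*}A_{1}$ if $A_{0}=0$. Adjunction now gives:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{a:zero} $\Hom(A,B)\to\Hom(A_{0},B_{0})$ is bijective if
  $A_{1}=0$ or $B$ is constant;
\item\label{a:one} $\Hom(A,B)\to\Hom(A_{1},B_{1})$ is bijective if $A$
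  is constant or $B_{0}=0$. In particular $\Hom(A,B)=0$ if $A$ is
  constant and $B_{1}=0$.
\end{enumerate}

\begin{dfi}
  A \emph{standard triangle} is a distinguished triangle
  \begin{equation}\label{eq:standard}
    A'\xrightarrow{\ u\ }A\xrightarrow{\ v\ }A''\to^{+}
  \end{equation}
  in $\D(\two)$ in which $A'$ is constant and $A''_{1}=0$.
\end{dfi}

Every $A$ lies in a standard triangle: take for $u$ the counit
$1_{!}A_{1}\to A$. In any standard triangle $u_{1}$ is invertible, so
$A'_{0}\cong A_{1}$ and $A''_{0}$ is a cone of $A_{1}\to A_{0}$.

Put $\omega=0_{!}\one$, so that $\omega_{1}=0$ and $\omega_{0}=\one$.
The \emph{dual} of $A$ is the internal hom $A^{\dagger}=[A,\omega]$ in
$\D(\two)$. It comes with an evaluation
$\ev_{A}:A^{\dagger}\otimes A\to\omega$ which is dinatural in $A$: for
$w:A\to B$ we have
$\ev_{B}(B^{\dagger}\otimes w)=\ev_{A}(w^{\dagger}\otimes A)$.

\begin{lem}\label{lem:dual}
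  The fiber of $\ev_{A}$ at $0$ identifies $(A^{\dagger})_{0}$ with
  $A_{0}^{*}$. In a standard triangle, $(A'^{\dagger})_{1}=0$, the
  object $A''^{\dagger}$ is constant, and $(v^{\dagger})_{1}$ is
  invertible.
\end{lem}
\begin{proof}
  For $U\in\D(\pt)$ and $a\in\two$ we have
  \begin{equation*}
    \Hom\bigl(U,(A^{\dagger})_{a}\bigr)=\Hom(a_{!}U\otimes A,\omega).
  \end{equation*}
  For $a=0$ this is $\Hom(U\otimes A_{0},\one)$ by~\ref{a:zero}, which
  is the first claim. The object $1_{!}U\otimes A'$ and its suspension
  are constant, so by~\ref{a:one} they have no non-zero morphisms to
  $\omega$. Hence $(A'^{\dagger})_{1}=0$, and $(v^{\dagger})_{1}$ is
  invertible. Finally, the arrow underlying $A''^{\dagger}$ is induced
  by the canonical morphism $0_{!}U\to 1_{!}U$. This is invertible at
  $0$, so it becomes invertible after tensoring with $A''$.
\end{proof}

We use the letters $a,b$ for the coordinates on $\spn$, and $c$ for
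the coordinate on a further factor $\two$. A subscript such as
$B_{b\wedge c}$ will mean the pullback of $B\in\D(\two)$ along the
corresponding monotone map to $\two$, where $\wedge$ is the minimum.
An inequality between such maps induces a morphism, for instance
$B_{b}\to B_{b\wedge c}$. Set
\begin{equation*}
  Q(A,B)=A^{\dagger}_{a}\otimes B_{b}\in\D(\spn),\qquad
  P(A,B)=p_{\spn!}Q(A,B).
\end{equation*}
These are contravariant in $A$, and covariant and exact in $B$. The
diagram $Q(A,A)$ is the analogue of~\eqref{eq:span}. The morphism
$A^{\dagger}_{a}\otimes B_{b}\to A^{\dagger}_{0}\otimes B_{0}$ induces
\begin{equation*}
  \rho:P(A,B)\to A_{0}^{*}\otimes B_{0}.
\end{equation*}

Next, consider the following composite in $\D(\spn\times\two)$:
\begin{equation}\label{eq:kappa}
  \begin{aligned}
    A^{\dagger}_{a}\otimes B_{b}\otimes A_{c}
    &\longrightarrow(A^{\dagger}\otimes A)_{a\wedge c}\otimes B_{b\wedge c}
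    \xrightarrow{\ \ev_{A}\ }\omega_{a\wedge c}\otimes B_{b\wedge c}\\
    &\xleftarrow{\ \sim\ }\omega_{a\wedge c}\otimes B_{c}
    \longrightarrow\omega_{0}\otimes B_{c}=B_{c}.
  \end{aligned}
\end{equation}
The backward arrow is invertible on each fiber. Indeed, if
$a\wedge c=1$ then both sides vanish. Otherwise $c=0$ or
$(a,b)=(0,1)$, and in both cases $b\wedge c=c$. By adjunction,
\eqref{eq:kappa} gives a morphism $\kappa:P(A,B)\boxtimes A\to B$, and
hence maps
\begin{equation*}
  \theta:\Hom\bigl(S,P(A,B)\bigr)\to\Hom(A\boxtimes S,B),\qquad
  x\mapsto\kappa\circ(x\boxtimes A),
\end{equation*}
natural in $A$ and $B$. Under the identification
$P(A,B\boxtimes U)=P(A,B)\otimes U$, the morphisms $\rho$ and $\kappa$
for $B\boxtimes U$ are those for $B$ tensored with $U$.

At $c=0$ the composite~\eqref{eq:kappa} is just
$A^{\dagger}_{a}\otimes B_{b}\otimes A_{0}\to A_{0}^{*}\otimes
B_{0}\otimes A_{0}\to B_{0}$. In other words, the following square
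commutes:
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix@C=40pt{
      \Hom\bigl(S,P(A,B)\bigr)\ar[r]^-{\theta}\ar[d]_{\rho}&
      \Hom(A\boxtimes S,B)\ar[d]^{0^{*}}\\
      \Hom(S,A_{0}^{*}\otimes B_{0})\ar[r]_-{\eqref{eq:dualizable}}&
      \Hom(A_{0}\otimes S,B_{0}).}}
\end{equation}

\begin{pro}\label{pro:theta}
  If $A_{0}$ and the cone of $A_{1}\to A_{0}$ are dualizable, then
  $\theta$ is bijective for all $S$ and $B$.
\end{pro}
\begin{proof}
  Suppose first that $B$ is constant or that $A_{1}=0$. In the latter
  case $A^{\dagger}$ is constant, by Lemma~\ref{lem:dual}. So in both
  cases $\rho$ is invertible by~\ref{f:push}. The right arrow
  of~\eqref{eq:square} is bijective by~\ref{a:zero}, and the bottom
  one because $A_{0}$ is dualizable. Hence $\theta$ is bijective.

  Suppose next that $B_{1}=0$, and choose a standard
  triangle~\eqref{eq:standard}. The diagrams $Q(A'',B)$ and $Q(A,B)$
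  vanish outside $(1,0)$, so $Q(v,B)$ is invertible by
  Lemma~\ref{lem:dual}. The map
  $\Hom(A''\boxtimes S,B)\to\Hom(A\boxtimes S,B)$ is bijective too,
  by~\ref{a:one} applied to $A'\boxtimes S$ and its suspension. We may
  thus replace $A$ by $A''$, and this case was treated above.

  For general $B$, the source and target of $\theta$ are homological
  functors of $B$. Put $B$ in a standard triangle and apply the five
  lemma, noting that both kinds of $B$ just considered are stable
  under $\Sigma^{\pm1}$.
\end{proof}

The next fact is well known, but we can read it off at once.

\begin{cor}\label{cor:thick}
  The dualizable objects form a triangulated subcategory of $\D(\pt)$.
\end{cor}
\begin{proof}
  They are stable under $\Sigma^{\pm1}$, which is tensoring with the
  invertible object $\Sigma^{\pm1}\one$. As $\D$ is strong, it remains
  to show that $A_{1}$ is dualizable whenever $A$ is as in
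  Proposition~\ref{pro:theta}. Let $E=1_{*}\one$, so that $E_{1}=\one$
  and $E_{0}=0$, and let $W=P(A,E)$. The proposition and~\ref{a:one}
  give bijections
  \begin{equation*}
    \Hom(U',W\otimes U)\xrightarrow{\ \theta\ }
    \Hom(A\boxtimes U',E\boxtimes U)\xrightarrow{\ 1^{*}\ }
    \Hom(A_{1}\otimes U',U).
  \end{equation*}
  Their composite is induced by the pairing
  $\kappa_{1}:W\otimes A_{1}\to\one$, so \ref{par:trace} applies.
\end{proof}

\section{Additivity of the trace}\label{sec:add}

Let $\Omega=\omega_{a\wedge b}\in\D(\spn)$, a diagram of the form
$\one\leftarrow0\to\one$. For $A\in\D(\two)$ define
\begin{equation*}
  t_{A}:Q(A,A)=A^{\dagger}_{a}\otimes A_{b}\longrightarrow
  (A^{\dagger}\otimes A)_{a\wedge b}\xrightarrow{\ \ev_{A}\ }\Omega.
\end{equation*}
Like $\ev_{A}$, this is dinatural in $A$.

Fix a standard triangle~\eqref{eq:standard}. By Lemma~\ref{lem:dual},
the source and target of $Q(A',u)$ vanish outside $(0,1)$, and those
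of $Q(v,A'')$ vanish outside $(1,0)$. Both morphisms are invertible,
because $u_{1}$ and $(v^{\dagger})_{1}$ are. We can therefore define
\begin{align*}
  \alpha&=Q(A',u)^{-1}\,Q(u,A):Q(A,A)\to Q(A',A'),\\
  \beta&=Q(v,A'')^{-1}\,Q(A,v):Q(A,A)\to Q(A'',A'').
\end{align*}

\begin{lem}\label{lem:split}
  We have $t_{A}=t_{A'}\,\alpha+t_{A''}\,\beta$.
\end{lem}
\begin{proof}
  Let $l$ and $r$ be the inclusions of the legs $\{b=1\}$ and
  $\{a=1\}$ into $\spn$. By the pointwise formula and~\ref{f:kan},
  $l_{*}$ and $r_{*}$ are extensions by zero. As $\Omega_{(1,1)}=0$,
  the morphism
  $\Omega\to l_{*}l^{*}\Omega\oplus r_{*}r^{*}\Omega$ is invertible. A
  morphism to $\Omega$ is thus determined by its restrictions to the
  two legs.

  On the leg $b=1$, the diagram $Q(A'',A'')$ vanishes and $Q(A,u)$ is
  invertible. So it is enough to compare $t_{A}$ and $t_{A'}\alpha$
  after composing with $Q(A,u)$. Functoriality of $Q$ and dinaturality
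  of $t$ give
  \begin{equation*}
    t_{A'}\,\alpha\,Q(A,u)=t_{A'}\,Q(u,A')=t_{A}\,Q(A,u).
  \end{equation*}
  On the leg $a=1$, the diagram $Q(A',A')$ vanishes and $Q(v,A)$ is
  invertible, and in the same way
  \begin{equation*}
    t_{A''}\,\beta\,Q(v,A)=t_{A''}\,Q(A'',v)=t_{A}\,Q(v,A).\qedhere
  \end{equation*}
\end{proof}

\begin{pro}\label{pro:add}
  Let~\eqref{eq:standard} be a standard triangle of fiberwise
  dualizable objects, and let $f'$, $f$, $f''$ be twisted
  endomorphisms of $A'$, $A$, $A''$ which are intertwined by $u$ and
  $v$. Then
  \begin{equation*}
    \tr(f_{0})=\tr(f'_{0})+\tr(f''_{0}).
  \end{equation*}
\end{pro}
\begin{proof}
  Proposition~\ref{pro:theta} applies to $A'$, $A$ and $A''$. Let
  $x=\theta^{-1}(f):S\to P(A,A)\otimes T$, and define $x'$, $x''$
  similarly. Put $\tau_{A}=\ev\circ\rho:P(A,A)\to\one$.
  By~\eqref{eq:square} and the definition of the trace,
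  \begin{equation*}
    \tr(f_{0})=(\tau_{A}\otimes T)\,x,
  \end{equation*}
  and likewise for $f'$ and $f''$.

  Now $\tau_{A}$ is adjoint to the composite of $t_{A}$ with
  $\omega_{a\wedge b}\to\omega_{0}=p_{\spn}^{*}\one$. So
  Lemma~\ref{lem:split} yields
  \begin{equation*}
    \tau_{A}=\tau_{A'}\circ p_{\spn!}\alpha+\tau_{A''}\circ p_{\spn!}\beta.
  \end{equation*}
  Since $\theta$ is natural and bijective, the relation
  $f(u\boxtimes S)=(u\boxtimes T)f'$ means that
  $(P(u,A)\otimes T)x=(P(A',u)\otimes T)x'$, that is,
  $(p_{\spn!}\alpha\otimes T)x=x'$. Similarly
  $(v\boxtimes T)f=f''(v\boxtimes S)$ means that
  $(p_{\spn!}\beta\otimes T)x=x''$. The claim follows.
\end{proof}

\section{The trace of the homotopy colimit}\label{sec:formula}

Let $I\in\Dia$ be a finite EI-category, and write $G_{i}=I(i,i)$. We
assume that every $\#G_{i}$ is invertible in $R_{\D}$; in the language
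of~\cite{Gal}, the characteristic of $I$ is invertible. For
$h\in G_{i}$ and $k\in G_{j}$ set
\begin{equation*}
  \zeta(h,k)=\#\{m\in I(i,j)\mid mh=km\}.
\end{equation*}
This counts the morphisms from $(i,h)$ to $(j,k)$ in the category
$\mathrm{end}(I)$ of endomorphisms of $I$. In sums over $(i,h)$, we
let $i$ run through representatives of the isomorphism classes in $I$,
and $h$ through representatives of the conjugacy classes in $G_{i}$.
The \emph{coweighting} on $\mathrm{end}(I)$ is the family of elements
$\lambda_{(i,h)}\in R_{\D}$ such that
\begin{equation}\label{eq:coweighting}
  \sum_{(i,h)}\lambda_{(i,h)}\,\zeta(h,k)=1
  \qquad\text{for all $j\in I$ and $k\in G_{j}$.}
\end{equation}
It exists and is unique. Indeed, two objects of $I$ with morphisms in
both directions are isomorphic, so on representatives the matrix
$\zeta$ is triangular for a suitable ordering. Its diagonal entries
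are orders of centralizers, hence invertible.

\begin{thm}[Gallauer]\label{thm:main}
  Let $\D$ be a closed monoidal triangulated derivator of type $\Dia$,
  and $I\in\Dia$ a finite EI-category whose automorphism groups have
  orders invertible in $R_{\D}$. Let $A\in\D(I)$ be fiberwise
  dualizable. Then $p_{I!}A$ is dualizable, and for all
  $S,T\in\D(\pt)$ and $f:A\boxtimes S\to A\boxtimes T$ we have
  \begin{equation}\label{eq:main}
    \tr(p_{I!}f)=\sum_{(i,h)}\lambda_{(i,h)}\tr(h^{*}\circ f_{i}).
  \end{equation}
\end{thm}

Call a fiberwise dualizable $A$ \emph{good} if the conclusion of the
theorem holds for it. We begin with the free diagrams and their
retracts.

\begin{lem}\label{lem:free}
  If $V\in\D(\pt)$ is dualizable and $j\in I$, then every retract of
  $j_{!}V$ is good.
\end{lem}
\begin{proof}
  Consider first $A=j_{!}V$ itself. By~\ref{f:free}, $A_{i}$ is a
  finite sum of copies of $V$, with inclusions $\iota_{m}$ for
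  $m\in I(i,j)$, and $h^{*}\iota_{m}=\iota_{mh}$. In particular $A$ is
  fiberwise dualizable. Given $f$, write
  \begin{equation*}
    f_{j}\,(\iota_{\id}\otimes S)=\sum_{k\in G_{j}}(\iota_{k}\otimes T)\,\varphi_{k},
    \qquad \varphi_{k}:V\otimes S\to V\otimes T.
  \end{equation*}
  As $f$ commutes with $m^{*}$, we get
  \begin{equation*}
    h^{*}f_{i}\,(\iota_{m}\otimes S)=\sum_{k}(\iota_{kmh}\otimes T)\,\varphi_{k}.
  \end{equation*}
  The diagonal entries of this matrix come from the terms with
  $kmh=m$. Hence
  \begin{equation*}
    \tr(h^{*}\circ f_{i})=\sum_{k}\zeta(h,k^{-1})\tr(\varphi_{k}),
  \end{equation*}
  and by~\eqref{eq:coweighting} the right hand side of~\eqref{eq:main}
  is $\sum_{k}\tr(\varphi_{k})$.

  Let $\pi:A_{j}\to p_{I!}A$ be the fiber of the unit. Since
  $p_{I}j=\id$, the morphism $\pi\iota_{\id}$ identifies $V$ with
  $p_{I!}A$, which is therefore dualizable. Also $\pi k^{*}=\pi$, so
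  every $\pi\iota_{k}$ is this same identification. As $\pi$
  intertwines $f_{j}$ and $p_{I!}f$, we find
  $p_{I!}f=\sum_{k}\varphi_{k}$. Thus $A$ is good.

  Now let $s:B\to A$ and $q:A\to B$ satisfy $qs=\id$. The fibers of
  $B$ and $p_{I!}B$ are retracts of dualizable objects. By cyclicity,
  each trace in~\eqref{eq:main} takes the same value on a twisted
  endomorphism $g$ of $B$ as on the twisted endomorphism
  $(s\boxtimes T)g(q\boxtimes S)$ of $A$. So $B$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $\supp A$ be the set of objects of $I$ which admit a morphism to
  some $i$ with $A_{i}\neq0$. We use induction on its cardinality. If
  it is empty then $A=0$, which is good. Otherwise choose
  $j\in\supp A$ maximal, in the sense that every object of $\supp A$
  receiving a morphism from $j$ is isomorphic to $j$. Let
  $\bj:G_{j}\to I$ be the inclusion of the full subcategory on $j$.
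  Consider the counit
  \begin{equation*}
    w:X=\bj_{!}\bj^{*}A\longrightarrow A,
  \end{equation*}
  and let $Z$ be a cone of $w$.

  By Lemma~\ref{lem:maschke} in the appendix, $X$ is a retract of
  $j_{!}A_{j}$. So $X$ is good, and $X_{i}=0$ unless there is a
  morphism $i\to j$. It follows that $\supp Z\subset\supp A$.
  By~\ref{f:kan}, $w_{j}$ is invertible, so $Z_{j}=0$, and the
  maximality of $j$ gives $j\notin\supp Z$. Moreover $Z$ is fiberwise
  dualizable by Corollary~\ref{cor:thick}. Hence $Z$ is good by
  induction, and the same corollary shows that $p_{I!}A$ is
  dualizable.

  Let $f$ be a twisted endomorphism of $A$. Then $w$ intertwines
  $g=\bj_{!}\bj^{*}f$ and $f$. As $\D$ is strong, there is an object
  $M\in\D(\two\times I)$ whose underlying arrow $M_{1}\to M_{0}$ is
  $w$, with a twisted endomorphism $F$ such that $F_{1}=g$ and
  $F_{0}=f$. Let $M'$ and $F'$ be the pullbacks of $M$ and $F$ along
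  $(c,i)\mapsto(1,i)$. The inequality $c\leq1$ induces a morphism
  $M'\to M$ which intertwines $F'$ and $F$. Complete it to a
  distinguished triangle
  \begin{equation}\label{eq:M}
    M'\to M\to M''\to^{+}.
  \end{equation}
  Since $-\boxtimes S$ and $-\boxtimes T$ are exact, the axioms of a
  triangulated category provide a twisted endomorphism $F''$ of $M''$
  such that $M\to M''$ intertwines $F$ and $F''$. We have $M''_{1}=0$
  and $F'_{0}=g$, and we may identify $M''_{0}$ with $Z$. Put
  $g''=F''_{0}$.

  The functors $(\id\times p_{I})_{!}$ and $(\id\times i)^{*}$ from
  $\D(\two\times I)$ to $\D(\two)$ are exact and commute with passing
  to underlying arrows. They therefore take~\eqref{eq:M} to standard
  triangles of fiberwise dualizable objects. For the first functor,
  apply Proposition~\ref{pro:add} to the images of $F'$, $F$, $F''$.
  For the second, apply it to these images composed with the natural
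  transformation $(\id\times h)^{*}$, where $h\in G_{i}$. We obtain
  \begin{align*}
    \tr(p_{I!}f)&=\tr(p_{I!}g)+\tr(p_{I!}g''),\\
    \tr(h^{*}\circ f_{i})&=\tr(h^{*}\circ g_{i})+\tr(h^{*}\circ g''_{i}).
  \end{align*}
  As $X$ and $Z$ are good, \eqref{eq:main} holds for $g$ and $g''$,
  and hence for $f$.
\end{proof}

\appendix

\section{Averaging over a finite group}\label{sec:group}

The following form of Maschke's theorem is standard. The same transfer
argument can be found in~\cite[appendix~C]{Gal}.

\begin{lem}\label{lem:maschke}
  Let $G\in\Dia$ be a finite group whose order is invertible in
  $R_{\D}$, and let $e:\pt\to G$ be its object. Then every $B\in\D(G)$
  is a retract of $e_{!}e^{*}B$.
\end{lem}
\begin{proof}
  Put $V=e^{*}B$, and use the notation of~\ref{f:free}. By adjunction
  there is a morphism $\nu:e_{!}V\to e_{*}V$ such that
  $\varepsilon g^{*}\nu_{e}\eta$ is the identity for $g=1$ and zero
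  for all other $g\in G$. Since $\nu_{e}$ commutes with the action of
  $G$, its matrix entry $\varepsilon g^{*}\nu_{e}h^{*}\eta$ is the
  identity if $h=g^{-1}$ and zero otherwise. So $\nu$ is invertible,
  and
  \begin{equation*}
    \nu_{e}^{-1}=\sum_{g\in G}(g^{-1})^{*}\eta\,\varepsilon g^{*}.
  \end{equation*}
  Let $y:B\to e_{*}V$ be the unit and $z:e_{!}V\to B$ the counit, so
  that $\varepsilon y_{e}=\id$ and $z_{e}\eta=\id$. The fiber of
  $z\nu^{-1}y:B\to B$ is
  \begin{equation*}
    \sum_{g\in G}(g^{-1})^{*}(z_{e}\eta)(\varepsilon y_{e})\,g^{*}=\#G\cdot\id.
  \end{equation*}
  Hence $z\nu^{-1}y$ is invertible, and $z$ has a section.
\end{proof}

\begin{thebibliography}{CCRY}

\bibitem[Ber]{Ber} J.~D. Berman, \emph{Euler characteristics of finite
    homotopy colimits}, arXiv:1811.02481.

\bibitem[CCRY]{CCRY} S.~Carmeli, B.~Cnossen, M.~Ramzi and L.~Yanovski,
  \emph{Characters and transfer maps via categorified traces},
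  arXiv:2210.17364.

\bibitem[Gal]{Gal} M.~Gallauer Alves de Souza, \emph{Traces in
    monoidal derivators, and homotopy colimits}, Adv. Math.
  \textbf{261} (2014), 26--84; arXiv:1303.0153.

\bibitem[Gro]{Gro} M.~Groth, \emph{Derivators, pointed derivators and
    stable derivators}, Algebr. Geom. Topol. \textbf{13} (2013),
  313--374.

\bibitem[GPS]{GPS} M.~Groth, K.~Ponto and M.~Shulman, \emph{The
    additivity of traces in monoidal derivators}, J. K-Theory
  \textbf{14} (2014), 422--494; arXiv:1212.3277.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe cotangent et
    d\'eformations I}, Lecture Notes in Math. \textbf{239}, Springer,
  1971.

\bibitem[Lei]{Lei} T.~Leinster, \emph{The Euler characteristic of a
    category}, Doc. Math. \textbf{13} (2008), 21--49.

\bibitem[May]{May} J.~P. May, \emph{The additivity of traces in
    triangulated categories}, Adv. Math. \textbf{163} (2001), 34--73.

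\bibitem[PS14]{PS2} K.~Ponto and M.~Shulman, \emph{Traces in symmetric
    monoidal categories}, Expo. Math. \textbf{32} (2014), 248--273;
  arXiv:1107.6032.

\bibitem[PS16]{PS} K.~Ponto and M.~Shulman, \emph{The linearity of
    traces in monoidal categories and bicategories}, Theory Appl.
  Categ. \textbf{31} (2016), 594--689; arXiv:1406.7854.

\bibitem[Ram]{Ram} M.~Ramzi, \emph{The additivity of traces in stable
    $\infty$-categories}, arXiv:2109.01512.

\end{thebibliography}

\end{document}
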